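\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\Ql{\overline{\mathbb Q}_\ell}\def\Fb{\overline{\mathbb F}_p}\def\kb{\overline k}
\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cV{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Mordell-Weil groups under base change and rank stability for function fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mordell-Weil group, rank stability, twisted character sums, monodromy}
\subjclass[2020]{11G10, 11G05, 14G17, 11T23}

\begin{abstract}
Let $A$ be an abelian variety over $k(t)$ without constant part, and $C$ a given curve over $k$. We show that there is a map $C\to\PP^1$ along which the Mordell-Weil group of $A$ does not grow, whenever $k$ is $\Fb$ or is not algebraic over a finite field. Moret-Bailly obtained this for quadratic twists of constant elliptic curves, up to a finite $p$-group, and left open characteristic $2$ and the field $\Fb$. We deduce that for every finite extension $L/K$ of function fields over such a field $k$, some non-isotrivial elliptic curve has the same positive rank over $K$ and over $L$. This covers all infinite finitely generated fields except the global fields.
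\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field of characteristic $p\geq0$, with algebraic closure $\kb$, and let $A$ be an abelian variety over $k(t)$. We assume that $A$ has {\it no constant part}, i.e. that its $\kb(t)/\kb$-trace is zero. The group $A(\kb(t))$ is then finitely generated, by the Lang-N\'eron theorem ({\it cf.} \cite{con}). Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $k$. A non constant function $h$ on $C$ defines an embedding $t\mapsto h$ of $k(t)$ in $k(C)$, and an inclusion
\begin{equation}\label{incl}
A(\kb(t))\subset A(\kb(C)).
\end{equation}
We ask whether $h$ can be chosen so that this is an equality. Note that $A$ and $C$ are both imposed.

\medskip

The question was studied by Moret-Bailly \cite{mb}, who needed it for Hilbert's tenth problem over function fields. He takes for $A$ a quadratic twist of a constant elliptic curve, and assumes that $p\neq2$ and that $k$ is not algebraic over a finite field. He then finds functions $h$, with prescribed simple zeros, for which (\ref{incl}) is an equality if $p=0$, and has a finite $p$-group as cokernel if $p>0$ (\cite{mb} \S1.5 and Theorem 1.8). In the remark following that theorem he suggests that the result may hold for $p=2$, and explains why his proof fails there. The proof also rests on Noot's specialization theorem \cite{no}, hence on Hilbert irreducibility, and it gives nothing over $\Fb$.

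\medskip

We shall obtain an exact equality in (\ref{incl}), for every abelian variety without constant part, in every characteristic, and also for $k=\Fb$ (Theorem 3.1). More precisely, fix an effective divisor $D$ on $C$, \'etale over $k$, of degree $m\geq2g+7$. If $k$ is not algebraic over a finite field, or if $k=\Fb$ and $m$ is odd, the functions with polar divisor $D$ for which (\ref{incl}) is an equality are Zariski dense in $H^0(C,\mathcal O(D))$. The parity condition is special to $\Fb$, and the conjecture of Birch and Swinnerton-Dyer implies that it cannot be dropped (Remark 3.1). Note that our functions vary in a complete linear system, whereas those of \cite{mb} vary in a pencil. We do not treat the proper subfields of $\Fb$; for these we only get $h$ after a finite extension of the constants.

\medskip

Our second subject is {\it rank stability}: given a finite extension $L/K$, is there an elliptic curve $E$ over $K$ with $\rk E(K)=\rk E(L)>0$? For number fields this problem also comes from Hilbert's tenth problem ({\it cf.} \cite{po}). Mazur and Rubin \cite{mr} solved it for cyclic extensions of prime degree, assuming the finiteness of Tate-Shafarevich groups. Unconditional results for quadratic extensions are in \cite{kp}, \cite{zy}, and in \cite{abhs} with abelian varieties in place of elliptic curves. We give a positive answer for {\it every} finite extension $L/K$, when $K$ is a function field over $\Fb$ or over a field which is not algebraic over a finite field (Theorem 4.1). Global fields are not of this kind; for geometric separable extensions of global function fields we get the statement with an abelian variety (Corollary 4.1).

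\medskip

Here is an outline of the proof. The cohomology of the pull-back of the Tate module of $A$ is the sum of an old part, coming from $\PP^1$, and of a new part, which receives the new points. Over a finite field, we split the new part into pieces whose Frobenius traces are twisted character sums. When $h$ varies, these sums have Gaussian moments up to order eight, and a theorem of Guralnick and Tiep \cite{gt} forces the monodromy groups to be classical. This way of computing monodromy is due to Larsen and Katz. The book \cite{ka} applies it to many families, among them pull-backs to curves of sheaves on the line, and Proposition 2.1 below is a result of the same kind. No degeneration is studied, which is why wild ramification does no harm. We conclude with Chebotarev's theorem over $\Fb$, and with the specialization argument of Serre and Noot over the other fields. A ramification argument finally turns the equality of ranks into an equality of groups.

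\medskip

Section 1 introduces the new part, and gives a criterion for equality in (\ref{incl}). In section 2 we work over a finite field, and compute moments and monodromy groups. The main theorem is proved in section 3, and section 4 deals with rank stability.

\section{$\ell$-adic theory.}

In this section we reduce the problem to a statement on a Galois module. We fix a prime $\ell$, invertible on all the schemes considered, and an isomorphism $\Ql\simeq\C$. Sheaves have coefficients in $\Ql$, and $j$ denotes the inclusion of an open curve in its compactification.

\subsection{Transversal covers.} Let $Z$ be a normal connected noetherian scheme. Let $\Sigma\subset\PP^1_Z$ be a finite union of disjoint sections, containing $\infty$, and let $U$ be its complement.

\medskip

{\bf Definition 1.1.} {\it Let $Y$ be a smooth projective curve over $Z$, with geometrically connected fibres. A finite flat $Z$-morphism $\varphi:Y\to\PP^1_Z$ is {\rm transversal} if it is \'etale above $\Sigma$. In this case set $X:=\varphi^{-1}(U)$, and denote by $f:X\to Z$ and $f_0:U\to Z$ the projections. For a lisse sheaf $\cF$ on $U$, the {\rm new part} is
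$$N(\cF,\varphi):=\ker\left(\Tr:R^1f_!\varphi^*\cF\to R^1f_{0!}\cF\right).$$}

Here $\Tr$ is the trace map of a finite flat morphism (\cite{sga4} XVII 6.2.3). Since $\Tr\circ\varphi^*=\deg\varphi$, we have
\begin{equation}\label{split}
R^1f_!\varphi^*\cF=R^1f_{0!}\cF\oplus N(\cF,\varphi),
\end{equation}
compatibly with any base change on $Z$.

\medskip

{\bf Lemma 1.1.} {\it Let $\varphi$ be transversal.
\begin{itemize}
\item[i)] For any geometric point $z$ of $Z$, the map $\pi_1(X_z)\to\pi_1(U_z)$ is surjective.
\item[ii)] If $j_!\cF$ is locally acyclic over $Z$, the sheaf $N(\cF,\varphi)$ is lisse.
\end{itemize}}

\medskip

{\it Proof.} If the map in {\it i)} were not surjective, $\varphi_z$ would factor through a connected cover of $\PP^1_z$ of degree $>1$, \'etale above $U_z$. This cover would also be \'etale above $\Sigma$, since $\varphi_z$ is. But $\PP^1_z$ is simply connected.

For {\it ii)}, note that $j_!\varphi^*\cF=\varphi^*j_!\cF$ is locally acyclic over $Z$. This holds along $\varphi^{-1}(\Sigma)$ because $\varphi$ is \'etale there, and on $X$ because the sheaf is lisse and $X$ is smooth over $Z$. As $Y$ is proper over $Z$, the direct images of this sheaf are lisse, and so is the direct factor $N(\cF,\varphi)$. \qed

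\medskip

We shall use two theorems of Deligne (\cite{de1}, Th. finitude, 2.13 and 2.16). Over a field, $j_!\cF$ is universally locally acyclic. Over a general $Z$, it becomes so after restriction to a dense open subset of $Z$. (One applies them to the reduction of a lattice in $\cF$; local acyclicity is stable under extensions.)

\subsection{A criterion for the absence of new points.} Now let $Z$ be the spectrum of a field $k'$, so that the new part is a representation of the absolute Galois group of $k'$. Let $\cA$ be an abelian scheme over $U$, whose generic fibre $A$ has no constant part. If $k'$ has characteristic $p>0$, we assume that all the fibres of $\cA$ have the same $p$-rank; this can always be achieved by enlarging $k'$ and $\Sigma$. Set $\cV:=T_\ell\cA\otimes\Ql$. A polarization gives an isomorphism $\cV\simeq\cV^\vee(1)$.

\medskip

Having no constant part is equivalent to the vanishing of the geometric invariants of $\cV$. Indeed a constant part contributes its Tate module to the invariants; and if there is none, the torsion of $A(\overline{k'}(t))$ is finite by the Lang-N\'eron theorem. Recall also that, in the absence of a constant part, the Mordell-Weil group does not change under an extension of algebraically closed constant fields. Otherwise, over an uncountable constant field, a point would have uncountably many conjugates inside a finitely generated group.

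\medskip

{\bf Proposition 1.1.} {\it Let $\varphi:Y\to\PP^1_{k'}$ be transversal. Assume that $N(\cV,\varphi)$ has no non zero quotient on which the Galois group of $k'$ acts through a finite group. Then for any algebraically closed field $\Omega$ containing $k'$ we have $A(\Omega(t))=A(\Omega(Y))$.}

\medskip

{\it Proof.} By Lemma 1.1, $\varphi^*\cV$ has no geometric invariants, and $A$ has no constant part over $\Omega(Y)$ either. Thus both groups are finitely generated, and we can assume $\Omega=\overline{k'}$. The Galois group of $k'$ acts on them through a finite quotient.

\medskip

We first compare the ranks. Let $M$ be the kernel of the trace map $A(\Omega(Y))\otimes\Ql\to A(\Omega(t))\otimes\Ql$. We have $A(\Omega(Y))=\cA(X_\Omega)$, and the Kummer sequences give an injection
$$A(\Omega(Y))\otimes\Ql\hookrightarrow H^1(X_\Omega,\varphi^*\cV),$$
which commutes with the Galois action and with traces. By Poincar\'e duality, the right hand side is the dual of $H^1_c(X_\Omega,\varphi^*\cV)$, and the trace on $H^1$ is the transpose of $\varphi^*$ on $H^1_c$. From (\ref{split}), the kernel of the trace on $H^1$ is the dual of $N(\cV,\varphi)$. Hence $M^\vee$ is a quotient of $N(\cV,\varphi)$ with finite Galois action, and $M=0$.

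\medskip

Now let $P\in A(\Omega(Y))$. We have just shown that $nP\in A(\Omega(t))=\cA(U_\Omega)$ for some $n\geq1$. Let $K_P\subset\Omega(Y)$ be the field of definition of $P$ over $\Omega(t)$. Since $\varphi$ is transversal, $K_P$ is separable over $\Omega(t)$, and unramified above $\Sigma$. We claim that it is also unramified above any closed point $u$ of $U_\Omega$.

Let $O$ be the completed local ring at $u$, with fraction field $F$. Let $T$ be the inverse image of the section $nP$ under multiplication by $n$. It is finite and flat over $U_\Omega$. Its geometric fibres all have the same number of points, by the hypothesis on the $p$-rank. The scheme $T_O$ is a disjoint union of local schemes, flat over $O$, one for each point of the special fibre. Each of them has at least one point in the geometric generic fibre, hence exactly one. Consequently the residue fields of $T_F$ are purely inseparable over $F$. But $K_P\otimes_{\Omega(t)}F$ is a product of such residue fields, and it is a separable $F$-algebra. So it is a product of copies of $F$, and the claim follows.

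Since $\PP^1_\Omega$ is simply connected, we get $K_P=\Omega(t)$. \qed

\section{Twisted sums and the monodromy of the new part.}

We now let the cover vary in a linear system. Our goal is to determine, over a finite field, the monodromy of the resulting sheaves.

\subsection{The space of functions.} For the moment the ground field is arbitrary. Let $C$ be a smooth projective geometrically connected curve of genus $g$, and $D$ an effective \'etale divisor on $C$ of degree $m\geq2g+7$. Let $\pi:Y\to C$ be a Galois cover with group $\Gamma$, \'etale above $D$, with $Y$ smooth, projective and geometrically connected. We denote by $B$ its branch locus, and set $C^\circ:=C\setminus D$. We regard $\cL:=H^0(C,\mathcal O(D))$ as an affine space. Since $m-8\geq2g-1$, the Riemann-Roch theorem shows that
\begin{equation}\label{rr}
\cL\to H^0(T,\mathcal O(D)|_T)\mbox{ is surjective for any effective divisor $T$ of degree }\leq8,
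\end{equation}
over any extension of the ground field.

\medskip

{\bf Lemma 2.1.} {\it The functions $h\in\cL$ with polar divisor $D$ such that $h\circ\pi$ is transversal form a dense open subset $H$ of $\cL$.}

\medskip

{\it Proof.} We work over an algebraic closure. By (\ref{rr}), the functions with polar divisor $D$ form the complement $H_0$ of finitely many hyperplanes. The universal function gives a finite flat morphism $Y\times H_0\to\PP^1\times H_0$. The set of points above $\Sigma$ where it is not \'etale is closed, and proper over $H_0$. So $H$ is open.

If $h\in H_0$ is not in $H$, there is some $s\in\Sigma\setminus\{\infty\}$ such that $h-s$ either vanishes at a point of $B$, or has a multiple zero at some $x\in C^\circ$. By (\ref{rr}), the first condition defines finitely many affine hyperplanes. The second has codimension $2$ for each $x$, hence codimension at least $1$ when $x$ varies. Thus $H$ is not empty. \qed

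\medskip

From now on $\varphi:Y\times H\to\PP^1\times H$ denotes the universal transversal cover.

\subsection{The twisted pieces.} In the rest of this section the ground field is $\F_q$. Let $\cF$ be a lisse sheaf on $U$, pure of weight $-1$, geometrically irreducible and not geometrically constant. Let $n_\cF$ be its rank, and $c_\cF$ the degree of its conductor, i.e. the sum over the geometric points of $\Sigma$ of the Swan conductor and of the codimension of the inertia invariants. By Lemma 1.1, the new part $N:=N(\cF,\varphi)$ is lisse on $H$. It carries an action of $\Gamma$.

Let $\rho$ be an irreducible representation of $\Gamma$, of degree $n_\rho$, with Artin conductor of degree $c_\rho$. Set $\delta_\rho=1$ if $\rho$ is trivial, and $\delta_\rho=0$ otherwise. Put $N_\rho:=(N\otimes\rho)^\Gamma$, so that $N\simeq\bigoplus_\rho N_\rho^{\oplus n_\rho}$. By \cite{de2} 3.3.1 and 3.4.1, $N_\rho$ is mixed of integral weights $\leq0$, and has a weight filtration by lisse subsheaves.

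\medskip

{\bf Definition 2.1.} {\it We denote by $W(\cF,\rho)$ the quotient of weight $0$ of $N_\rho$.}

\medskip

{\bf Lemma 2.2.} {\it The rank of $W(\cF,\rho)$ is
$$n_\cF n_\rho(2g-2)+mn_\rho c_\cF+n_\cF c_\rho-\delta_\rho(c_\cF-2n_\cF),$$
and this number is at least $12$.}

\medskip

{\it Proof.} Let $\mathcal G$ be lisse and pure of weight $-1$ on an affine curve of genus $\gamma$, without geometric invariants. The weight $0$ part of its $H^1_c$ is the $H^1$ of $j_*\mathcal G$ on the complete curve (\cite{de2} 1.8.1 and 3.2.3). By the Grothendieck-Ogg-Shafarevich formula, this space has dimension $(2\gamma-2)n_{\mathcal G}+c_{\mathcal G}$. For $\cF$ itself we get $c_\cF-2n_\cF$; in particular $c_\cF\geq2n_\cF\geq2$.

Set $\cR:=(\pi_*\Ql\otimes\rho)^\Gamma$. For a geometric point $h$ of $H$ we have
\begin{equation}\label{twist}
\left(H^i_c(X_h,\pi^*h^*\cF)\otimes\rho\right)^\Gamma=H^i_c(h^{-1}(U),h^*\cF\otimes\cR).
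\end{equation}
By Lemma 1.1, $\pi^*h^*\cF$ is irreducible and not constant. So these groups vanish for $i\neq1$, and $h^*\cF\otimes\cR$ has no invariants. The map $h$ is \'etale above $\Sigma$, and $h^{-1}(\Sigma)$ does not meet $B$. Thus the conductor of $h^*\cF\otimes\cR$ has degree $mn_\rho c_\cF+n_\cF c_\rho$. Finally $\Gamma$ acts trivially on the first factor of (\ref{split}), and we obtain the formula. Using $c_\cF\geq2n_\cF$, we see that the rank is at least $(m-1)c_\cF\geq12$, whether $\rho$ is trivial or not. \qed

\subsection{The moments.} Let $\F_Q$ be a finite extension of $\F_q$; the implied constants below do not depend on $Q$. For $t\in U(\F_Q)$, let $a(t)$ be $Q^{1/2}$ times the trace of Frobenius on $\cF_t$, and set $a(t)=0$ on $\Sigma$. For $x\in C(\F_Q)$, let $\chi(x)$ be the trace of Frobenius on $\cR_x$. These functions are bounded. Below, $t$ runs over $\F_Q$ and $x$ over $C^\circ(\F_Q)$.

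The sheaves $\cF$ and $\cR|_{C\setminus B}$ are geometrically irreducible. Deligne's theorem therefore gives $\overline a:=Q^{-1}\sum_ta(t)=O(Q^{-1/2})$. Setting $b:=a-\overline a$, it also gives, up to errors $O(Q^{-1/2})$,
$$\frac1Q\sum_x\chi(x)=\delta_\rho,\qquad\frac1Q\sum_t|b(t)|^2=\frac1Q\sum_x|\chi(x)|^2=1,\qquad\frac1{Q^2}\sum_tb(t)^2\sum_x\chi(x)^2=\theta_Q.$$
Here $|\theta_Q|=\varepsilon$, where $\varepsilon=1$ if $\cF$ is geometrically self-dual and $\rho$ is self-dual, and $\varepsilon=0$ otherwise.

For any $h\in\cL(\F_Q)$ we define the twisted sum
$$S(h):=Q^{-1/2}\sum_xb(h(x))\chi(x).$$
For $h\in H(\F_Q)$, let $\tau(h)$ be the trace of Frobenius on the stalk of $W(\cF,\rho)$. From (\ref{split}), (\ref{twist}) and the trace formula, the trace on $N_\rho$ is
$$-Q^{-1/2}\Big(\sum_xa(h(x))\chi(x)-\delta_\rho Q\overline a\Big).$$
We have $\overline a\sum_x\chi(x)=\delta_\rho Q\overline a+O(1)$, and the part of $N_\rho$ of negative weight has trace $O(Q^{-1/2})$. Hence, uniformly in $h$,
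\begin{equation}\label{tau}
\tau(h)=-S(h)+O(Q^{-1/2}).
\end{equation}

{\bf Lemma 2.3.} {\it Let $\EE$ denote the average over $\cL(\F_Q)$. Up to errors $O(Q^{-1/2})$ we have
$$\EE|S|^2=1,\qquad\EE S^2=\theta_Q,\qquad\EE|S|^8=24+81\varepsilon.$$}

{\it Proof.} By (\ref{rr}), the values of $h$ at any eight distinct points of $C^\circ(\F_Q)$ are independent, and uniformly distributed in $\F_Q$. Expand $S^4\overline S^4$ as a sum over $(x_1,\dots,x_8)$, and sort the terms according to the partition of $\{1,\dots,8\}$ given by the equalities between the $x_i$.

Since $b$ has mean zero, a partition with a block of size one contributes nothing. A partition with at most three blocks contributes $O(Q^{-1})$. There remain the partitions into four pairs. For these we can let the four points vary freely, at the cost of $O(Q^{-1})$, and the sum then factors. A pair gives $1$, $\theta_Q$ or $\overline{\theta_Q}$, according as it is of type $S\overline S$, $SS$ or $\overline S\,\overline S$. The numbers of pairings with $0$, $1$, $2$ pairs of type $SS$ are $24$, $72$, $9$. We get $24+72\varepsilon^2+9\varepsilon^4=24+81\varepsilon$. The second moments are obtained in the same way. \qed

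\medskip

For a subgroup $G$ of $GL(W)$, set $M_8(G):=\dim\End_G(W^{\otimes4})$. When $\dim W\geq8$, classical invariant theory gives $M_8(GL(W))=24$ and $M_8(O(W))=M_8(Sp(W))=105$. We need the following theorem of Guralnick and Tiep (\cite{gt} Theorem 1.4), which was conjectured by Larsen: {\it let $W$ be a complex vector space of dimension $>6$, let $\mathbf G$ be one of $GL(W)$, $O(W)$, $Sp(W)$, and let $G$ be a closed subgroup of $\mathbf G$ with reductive identity component. If $M_8(G)\leq M_8(\mathbf G)$, then $G$ contains $[\mathbf G,\mathbf G]$.}

\medskip

{\bf Proposition 2.1.} {\it The geometric monodromy group $G$ of $W=W(\cF,\rho)$ contains one of the groups $SL(W)$, $Sp(W)$, $SO(W)$.}

\medskip

{\it Proof.} Since $W$ is pure, it is geometrically semisimple (\cite{de2} 3.4.1), and $G$ is reductive. Consider a tensor product of copies of $W$ and $W^\vee$. It is pure of weight $0$, and $H$ is smooth and geometrically connected. So the average of its trace over $H(\F_Q)$ is, up to $O(Q^{-1/2})$, the trace of Frobenius on its $G$-coinvariants. The eigenvalues of Frobenius on this space have modulus one. Therefore the upper limit of the modulus of the average, as $Q\to\infty$, is the dimension of the space of $G$-invariants. Note that the trace function of $W^\vee$ is $\overline\tau$.

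The complement of $H(\F_Q)$ in $\cL(\F_Q)$ has density $O(Q^{-1})$. By (\ref{tau}), Lemma 2.3 and positivity, the average of $|\tau|^8$ over $H(\F_Q)$ is at most $24+81\varepsilon+o(1)$. By H\"older's inequality and the bound on $\EE|S|^8$, the complement contributes $o(1)$ to $\EE|S|^2$ and to $\EE S^2$. We obtain
$$\dim\End_G(W)=1,\qquad\dim(W\otimes W)^G=\varepsilon,\qquad M_8(G)\leq24+81\varepsilon.$$
If $\varepsilon=0$, take $\mathbf G=GL(W)$. If $\varepsilon=1$, then $W$ is irreducible and self-dual, and $G$ is contained in a group $\mathbf G=O(W)$ or $Sp(W)$. In both cases $M_8(G)\leq M_8(\mathbf G)$. Since $\dim W\geq12$ by Lemma 2.2, the theorem of Guralnick and Tiep applies. \qed

\section{Mordell-Weil groups under base change.}

We return to abelian varieties, first over $\F_q$, with the notations of section 2. Let $\cA$ be an abelian scheme over $U$ without constant part, and $\cV:=T_\ell\cA\otimes\Ql$. This sheaf is pure of weight $-1$. It is geometrically semisimple and has no geometric invariants, so it has no geometrically constant subquotient. After a finite extension of $\F_q$, its composition factors $\cF_1,\dots,\cF_s$ are geometrically irreducible, and we assume that this is the case.

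\medskip

{\bf Proposition 3.1.} {\it i) No non zero lisse subquotient of the sheaf $N(\cV,\varphi)$ on $H$ has finite arithmetic monodromy.

ii) Assume that all the sheaves $W(\cF_i,\rho)$ have even rank. Then for a Zariski dense set of closed points $h$ of $H$, no eigenvalue of Frobenius on the stalk of $N(\cV,\varphi)$ at $h$ is a root of unity.}

\medskip

{\it Proof.} For the $\cF_i$ and their pull-backs, cohomology with compact supports is concentrated in degree one. So $N(\cV,\varphi)$ is a successive extension of the $N(\cF_i,\varphi)$, hence of sheaves $W(\cF_i,\rho)$ and of pure sheaves of negative weight. The former are irreducible with infinite monodromy, by Proposition 2.1. On the latter, the eigenvalues of Frobenius have modulus less than one. This proves {\it i)}.

\medskip

For {\it ii)} it is enough to consider $W:=\bigoplus_{i,\rho}W(\cF_i,\rho)$. This representation of $\pi_1(H)$ is defined over a finite extension of $\Q_\ell$. Only finitely many roots of unity have degree at most $\rk W$ over that field; let $e$ be a common multiple of their orders. Set $\Delta(\gamma):=\det(\gamma^e-1|W)$. If $\gamma\in\pi_1(H)$ satisfies $\Delta(\gamma)\neq0$, none of its eigenvalues is a root of unity.

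Let $G^\circ$ be the identity component of the geometric monodromy group of $W$. Its image in each $GL(W(\cF_i,\rho))$ contains a special linear, symplectic or special orthogonal group in an even number of variables. Such a group has an element whose only eigenvalues are $2$ and $1/2$. Thus $\Delta$ is a product of functions none of which vanishes identically on $G^\circ$. Since $G^\circ$ is irreducible, $\Delta$ does not vanish identically on it.

Consequently the set $\{\Delta\neq0\}$ is a non empty open subset of $\pi_1(H)$, stable under conjugation. By Chebotarev's theorem (\cite{se1} Theorem 7), every non empty open subset of $H$ has a closed point whose Frobenius lies in this set. \qed

\medskip

We can now state the main result.

\medskip

{\bf Theorem 3.1.} {\it Let $k$ be a field, and $A$ an abelian variety over $k(t)$ without constant part. Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $k$, and $D$ an effective divisor on $C$, \'etale over $k$, of degree $m\geq2g+7$. Let $L$ be a finite Galois extension of $\kb(C)$, unramified above $D$. Assume that
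\begin{itemize}
\item[i)] either $k$ is not algebraic over a finite field;
\item[ii)] or $k=\Fb$, and one of the following conditions holds:
\begin{itemize}
\item[a)] $L=\kb(C)$ and $m$ is odd;
\item[b)] $L=\kb(C)$ and $A$ is a quadratic twist of a constant abelian variety;
\item[c)] $A$ is a non-isotrivial elliptic curve whose conductor has even degree.
\end{itemize}
\end{itemize}
Then, for a Zariski dense set of functions $h\in H^0(C,\mathcal O(D))$, the polar divisor of $h$ is $D$, and the embedding $t\mapsto h$ gives
$$A(\kb(t))=A(L)\qquad\mbox{and}\qquad A(k(t))=A(k(C)).$$}

{\it Proof.} The second equality follows from the first, since $k(C)\cap\kb(h)=k(h)$. Let $\pi:Y\to C_{\kb}$ be the cover corresponding to $L$. Choose a finite set $\Sigma\subset\PP^1(\kb)$, containing $\infty$, outside which $A$ extends to an abelian scheme $\cA$, of constant $p$-rank if $p>0$.

\medskip

Assume first $k=\Fb$. All the data descend to a finite field. By Propositions 3.1 {\it ii)} and 1.1, it suffices to check that each $W(\cF_i,\rho)$ has even rank. By Lemma 2.2 this rank is congruent modulo $2$ to
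$$c_{\cF_i}(mn_\rho-\delta_\rho)+n_{\cF_i}c_\rho.$$
In cases {\it a)} and {\it b)}, $\rho$ is trivial, and this number is $c_{\cF_i}(m-1)$. This settles case {\it a)}. In case {\it b)}, each $\cF_i$ is geometrically the quadratic character of a connected double cover of $\PP^1$. If this cover has genus $\gamma$, then $c_{\cF_i}=2\gamma+2$, in any characteristic. In case {\it c)}, $\cV$ is geometrically irreducible (\cite{de2} 3.5.5), so that $n_{\cF_1}=2$ and $c_{\cF_1}$ is even.

\medskip

Assume now that $k$ is not algebraic over a finite field. Choose an infinite finitely generated subfield $k_0$ of $k$ over which $A$, $C$, $D$ are defined, and a finite extension $k'\subset\kb$ of $k_0$ over which the points of $\Sigma$, the cover $\pi$ and its automorphisms are defined. Spread the data out over a normal integral scheme $Z$ of finite type over $\Z[1/\ell]$, with function field $k'$. After shrinking $Z$, we can assume the following.
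\begin{itemize}
\item The fibres of $(C,D,\pi)$ satisfy the hypotheses of section 2.1.
\item The sheaf $j_!\cV$ is universally locally acyclic over $Z$.
\item The constructible sheaf $R^2f_{0!}\cV$, which vanishes at the generic point, is zero. Thus $\cA$ has no constant part above any point of $Z$.
\end{itemize}
Let $\cH$ be the open subscheme of the vector bundle $\cL$ over $Z$ defined by the conditions of Lemma 2.1. It is normal and connected, and its generic fibre is the variety $H$ over $k'$. By Lemma 1.1, the new part $N$ of the universal cover is lisse on $\cH$. It has no non zero lisse quotient with finite monodromy: this follows from Proposition 3.1 {\it i)}, applied to the fibre of $\cH$ above a closed point of $Z$. The same is true of its restriction to $H$, since $\pi_1(H)\to\pi_1(\cH)$ is surjective.

\medskip

We finish with Serre's argument (\cite{se2} 10.6). The image $\Pi$ of $\pi_1(H)$ in $GL(N)$ is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open. Let $H'\to H$ be the connected Galois cover with group $\Pi/\Phi$. If the fibre of $H'$ above $h\in H(k')$ is connected, then the image of the Galois group of $k'$ acting on $N_h$ maps onto $\Pi/\Phi$, hence is the whole of $\Pi$. For such an $h$, Proposition 1.1 gives $A(\kb(t))=A(L)$.

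It remains to find such points in $\cL(k_0)$. A purely inseparable extension does not change \'etale covers, so for this purpose we can replace $k'$ by the separable closure of $k_0$ in $k'$. Then $H'$ is an integral scheme, \'etale over the affine space $\cL_{k_0}$. The field $k_0$ is Hilbertian (\cite{fj} Chapter 13). Hence the fibre of $H'\to\cL_{k_0}$ is non empty and connected above a Zariski dense set of points of $\cL(k_0)$. \qed

\medskip

In particular we obtain functions with the local properties required in \cite{mb} \S1.5.

\medskip

{\bf Corollary 3.1.} {\it Assume that $k=\Fb$, or that $k$ is not algebraic over a finite field; the characteristic is arbitrary. Let $\mathcal E$ be the twist of an elliptic curve over $k$ by a separable, geometrically connected double cover of $\PP^1_k$. Let $T$ be a finite set of closed points of $C$ with separable residue fields, and $\Sigma_0$ a finite subset of $\PP^1(\kb)$. There is a $k$-morphism $u:C\to\PP^1$, \'etale above $\Sigma_0$, with ramification indices at most $2$ and simple zeros at the points of $T$, for which $\mathcal E(\kb(t))=\mathcal E(\kb(C))$.}

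\medskip

{\it Proof.} Choose an \'etale divisor $D$ of degree $\geq2g+7$ containing $T$. Apply Theorem 3.1 with the coordinate $1/t$, and set $u=1/h$. By Lemma 2.1, $u$ is \'etale above $\Sigma_0$ for $h$ in a dense open subset of $\cL$. By (\ref{rr}), a ramification index $\geq3$ at a given point of $C^\circ$ imposes two conditions on $h$, so a general $h$ has no such point. We conclude by Zariski density. \qed

\medskip

{\bf Remark 3.1.} Let $k=\Fb$, $L=\kb(C)$, and let $A$ be a non-isotrivial elliptic curve whose conductor has odd degree. If $m$ is even, $W(\cV,1)$ has odd rank. Frobenius preserves the cup product, which is symmetric, so it has an eigenvalue $\pm1$ at every closed point of $H$. The conjecture of Birch and Swinnerton-Dyer then predicts that the rank grows for every transversal $h$. If this conjecture holds, some parity condition is necessary in part {\it ii)} of the theorem.

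\section{Rank stability in finite extensions.}

In this last section we use the freedom in the choice of $L$. We start from a curve whose geometric points are all rational, and which satisfies condition {\it c)}. The construction is classical.

\medskip

{\bf Lemma 4.1.} {\it Let $k$ be an infinite field. There is a non-isotrivial elliptic curve $E_0$ over $k(t)$, with geometric conductor of degree $12$, such that $E_0(k(t))=E_0(\kb(t))\simeq\Z^8$.}

\medskip

{\it Proof.} The plane cubics which are not integral have codimension $2$ in the space of all cubics. So a general pencil of cubics has only integral members. It also has a smooth member, a non constant $j$-invariant, and nine distinct base points, any eight of which determine it. Hence the pencil through eight general points has these properties. Since $k$ is infinite we can take the eight points $k$-rational, and then so is the ninth.

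Blowing up the base points, we get a rational elliptic surface with irreducible fibres. Its geometric N\'eron-Severi group is $\Z^{10}$, and is generated by divisors defined over $k$. The geometric Mordell-Weil group is the quotient of this group by the unimodular plane spanned by a fibre and the zero section ({\it cf.} \cite{ss}). So it is isomorphic to $\Z^8$, and consists of points defined over $k(t)$. Since the fibres are irreducible, Ogg's formula shows that the conductor equals the minimal discriminant, which has degree $12$. \qed

\medskip

{\bf Theorem 4.1.} {\it Assume that $k=\Fb$, or that $k$ is not algebraic over a finite field. Let $k(t)\subset K\subset L$ be finite extensions.
\begin{itemize}
\item[i)] There is an elliptic curve $E$ over $K$, with $j(E)\notin\kb$, such that
$$\rk E(K)=\rk E(L)=8.$$
\item[ii)] If $k$ contains $\Fb$, there are elliptic curves $E$ over $K$, with $j(E)\notin\kb$, such that $\rk E(K)=\rk E(L)$ is arbitrarily large.
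\end{itemize}
In both cases we have moreover $E(K)=E(L)$ when $L$ is separable over $k(t)$.}

\medskip

{\it Proof.} The compositum $L\kb$ is contained in a finite purely inseparable extension $L''$ of a finite Galois extension $L'$ of $\kb(t)$. When $L/k(t)$ is separable we take $L''=L'$. Let $C=\PP^1$, and let $D$ be the sum of seven distinct $k$-rational points above which $L'$ is unramified. Theorem 3.1 applies to the curve $E_0$ of Lemma 4.1 and to $L'$. It gives a function $h\in k(t)$ such that the pull-back $E$ of $E_0$ by $h$ satisfies
$$E(L')=E_0(\kb(t))=E_0(k(t)),$$
where the last two groups are embedded in the first through $h$. All these points are defined over $k(t)$, hence over $K$. If $L''\neq L'$, multiplication by a power of $p$ factors through a large power of Frobenius, and sends $E(L'')$ into $E(L')$. This proves {\it i)}, and the last assertion in this case.

\medskip

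For {\it ii)}, we use the non-isotrivial elliptic curves of arbitrarily large rank over $\F_p(t)$ constructed by Ulmer \cite{ul}. Pull one of them back by a map $\PP^1\to\PP^1$ of degree $2$ over $\Fb$, \'etale above the places of bad reduction. The rank does not decrease, and the degree of the conductor becomes even. The resulting curve $E_0$ has no constant part, so $E_0(\Fb(t))=E_0(k(t))=E_0(\kb(t))$. The argument above applies to it without change. \qed

\medskip

{\bf Remark 4.1.} Theorem 4.1 applies to any finitely generated transcendental extension $K$ of a field $k$ as above: adjoin to $k$ all the elements of a transcendence basis but one. In particular it applies to function fields of any positive dimension over algebraically closed fields, and to all infinite finitely generated fields which are not global fields.

\medskip

For global function fields, restriction of scalars gives a weaker statement.

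\medskip

{\bf Corollary 4.1.} {\it Let $L/K$ be a finite separable extension of global function fields with the same constant field $\F_q$. There is an abelian variety $A$ over $K$ such that $A(K)=A(L)\simeq\Z^8$.}

\medskip

{\it Proof.} Choose $t\in K$ such that $K/\F_q(t)$ is finite and separable. The proof of Theorem 4.1 gives an elliptic curve $E$ over $\Fb(t)$ with $E(\Fb(t))=E(L\Fb)\simeq\Z^8$. Choose $n$ such that $E$ and these points are defined over $\F_{q^n}(t)$. Let $A$ be the Weil restriction of $E$ from $K\F_{q^n}$ to $K$. Since $\F_q$ is algebraically closed in $L$, the algebra $L\otimes_KK\F_{q^n}$ is the field $L\F_{q^n}$. Hence $A(K)=E(K\F_{q^n})=E(L\F_{q^n})=A(L)$. \qed

\end{document}
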